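# A short proof of the Müller–Salomonsen trace class theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Salomonsen proved that $e^{-t\Delta_g}-e^{-t\Delta_h}$ is trace class when two complete metrics of bounded curvature approach each other fast enough in $C^2$. We prove this by two energy estimates and the Cauchy–Schwarz inequality. The proof never differentiates $g-h$, and it uses curvature only to bound the two heat kernels on the diagonal.

## 1. Introduction

Let $M$ be a connected $n$-manifold without boundary. For a smooth Riemannian metric $g$, let $\mu_g$ be the volume measure and $\Delta_g\ge0$ the Laplacian on functions. Put $V_g(x,r)=\mu_g(B_g(x,r))$. Two metrics are *quasi-isometric* if $\Lambda^{-2}g\le h\le\Lambda^2g$ for some $\Lambda\ge1$. Their $L^2$ spaces then coincide, with equivalent inner products.

A continuous non-increasing function $\beta:[1,\infty)\to(0,\infty)$ has *moderate decay* if $r\beta(r)$ is bounded and $\beta(r+r')\ge C_\beta\beta(r)\beta(r')$ for some $C_\beta>0$. We fix $o\in M$ and also write $\beta$ for the function $\beta(1+d_g(\cdot,o))$ on $M$. If $K>0$ bounds the absolute values of the sectional curvatures of the metrics under consideration, put
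$$\tilde\imath(x)=\min\Big\{\frac{\pi}{12\sqrt K},\ \operatorname{inj}_g(x)\Big\}.$$

**Theorem 1** (Müller–Salomonsen [MS, Theorem 0.1]). *Let $g,h$ be complete metrics whose curvature tensors are bounded together with their first two covariant derivatives. Let $\beta$ have moderate decay, and suppose that*
$$|g-h|_g+|\nabla^g-\nabla^h|_g+|\nabla^g(\nabla^g-\nabla^h)|_g\le C\beta .$$
*Suppose there are real numbers $a,b$ with $b\ge1$ and $a+b=2$ such that*
$$\beta^{b/3}\in L^1(M),\qquad \beta^{a/3}\,\tilde\imath^{-n(n+2)/2}\in L^\infty(M).$$
*Then $e^{-t\Delta_g}-e^{-t\Delta_h}$ is trace class for every $t>0$.*

### Previous work

The proof in [MS, §§1–6] is the only proof of Theorem 1 that I know. It treats $\Delta_g-\Delta_h$ as a second order operator and estimates Duhamel's formula in trace norm. It uses injectivity radius estimates, a covering theorem, two scales of weighted Sobolev spaces, uniform elliptic estimates, finite propagation speed, and the Gaussian bounds of [CGT].

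Aldana [A] adapted that method to conformal perturbations of surfaces with cusps. Eichhorn [E] proved related results for Dirac operators, assuming a positive injectivity radius and control of more derivatives.

The main corollary of Theorem 1 is the existence and completeness of the wave operators. Hempel, Post and Weder [HPW] and Güneysu and Thalmaier [GT] found shorter routes to this corollary, with no assumption on derivatives of $g-h$. They use pointwise gradient estimates, obtained from harmonic coordinates and from a Bismut formula respectively. The operators they show to be trace class are smoothed on both sides, for example $e^{-s\Delta_h}(\Delta_h-\Delta_g)e^{-s\Delta_g}$. This does not by itself give Theorem 1, because one smoothing factor disappears at each endpoint of Duhamel's integral.

### What is new

We derive Theorem 1 from the following criterion, which involves no curvature. Let $p_t$ and $q_t$ be the heat kernels of $g$ and $h$.

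**Theorem 2.** *Let $g,h$ be quasi-isometric complete metrics. Let $w:M\to(0,\infty)$ be bounded, with $\log w$ Lipschitz, and suppose that $|g-h|_g\le Cw$. If*
$$\int_M w(x)\,\big(p_s(x,x)+q_s(x,x)\big)\,d\mu_g(x)<\infty$$
*for some $s>0$, then $e^{-t\Delta_g}-e^{-t\Delta_h}$ is trace class for every $t>4s$.*

The proof, in §2, uses none of the tools listed above. In §3 we insert the standard on-diagonal bound and obtain the following result, which contains Theorem 1.

**Corollary 3.** *Let $g,h$ be complete metrics with Ricci curvature bounded below, and let $\beta$ have moderate decay. Suppose that $|g-h|_g\le C\beta$ and*
$$\int_M\frac{\beta(x)}{V_g(x,r)}\,d\mu_g(x)<\infty\quad\text{for every } r>0. \tag{1}$$
*Then $e^{-t\Delta_g}-e^{-t\Delta_h}$ is trace class for every $t>0$.*

An optional appendix proves the on-diagonal bound needed for Theorem 1 directly. That theorem therefore need not rest on any quoted heat kernel estimate.

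Several ideas are borrowed:

- Lemma 4 is the weighted estimate of Gaffney [Ga] and Davies [D].
- Comparing quadratic forms instead of operators follows [HPW].
- The Hilbert–Schmidt factorization in Lemma 6 streamlines the one in [MS, §6]; see also [E].
- Halving the time in a difference of semigroups is familiar from [DSSC].

The simplification comes from Lemma 5, which compares the two heat flows in $L^2$ norm only, and from the fact that Lemma 6 needs only the diagonal of the kernel.

## 2. Proof of Theorem 2

### Conventions and standard facts

All operators below are real, so we use real-valued functions. Write
$$\Delta=\Delta_g,\qquad P_t=e^{-t\Delta_g},\qquad Q_t=e^{-t\Delta_h}.$$
Unmarked $L^2$ norms, inner products and adjoints refer to $g$, both for functions and for 1-forms. Constants $C$ may change from line to line. They may depend on the fixed times $s,t$, but not on the function $f$.

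Let $H$ be the closure of $C_c^\infty(M)$ in the norm $(\|u\|^2+\|du\|^2)^{1/2}$. This space is the same for $g$ and $h$, and multiplication by a bounded Lipschitz function preserves it.

For $f\in L^2$, the function $u(\tau)=P_\tau f$ is continuous in $L^2$ for $\tau\ge0$ and smooth in $H$ for $\tau>0$. It satisfies
$$\langle u',z\rangle+\langle du,dz\rangle=0\qquad(z\in H,\ \tau>0). \tag{2}$$
The heat kernel is smooth, symmetric and nonnegative; see [Gr] for these facts. Cauchy–Schwarz, applied to $p_s(x,y)=\langle p_{s/2}(x,\cdot),p_{s/2}(y,\cdot)\rangle$, gives
$$p_s(x,y)\le p_s(x,x)^{1/2}\,p_s(y,y)^{1/2}. \tag{3}$$
The same statements hold for $h$.

The trace class is a two-sided ideal, is closed under adjoints, and contains every product of two Hilbert–Schmidt operators. It does not change when the inner product is replaced by an equivalent one.

Write $d\mu_h=\rho\,d\mu_g$. The hypothesis on $g-h$ enters only through the bounds
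$$|\rho-1|\le Cw,\qquad \big|\langle\xi,\eta\rangle_h-\langle\xi,\eta\rangle\big|\le C\|w\xi\|\,\|\eta\|_h, \tag{4}$$
where $\xi,\eta$ are both functions or both 1-forms.

To check (4), diagonalize $h$ at a point in a $g$-orthonormal basis. The eigenvalues satisfy $\lambda_i\in[\Lambda^{-2},\Lambda^2]$ and $|\lambda_i-1|\le Cw$. With respect to $\mu_g$, the integrand of $\langle\xi,\eta\rangle_h$ is $\rho\,\xi\eta$ for functions and $\sum_i\rho\lambda_i^{-1}\xi_i\eta_i$ for 1-forms. Since $\rho=(\lambda_1\cdots\lambda_n)^{1/2}$, each of these coefficients differs from $1$ by at most $Cw$.

### Three lemmas

**Lemma 4.** *Let $\psi=w^\alpha$ with $\alpha>0$, and let $t>0$. For all $f\in L^2$,*
$$\|\psi P_tf\|^2+\int_0^t\|\psi\,dP_\tau f\|^2\,d\tau\le C\|\psi f\|^2 .$$

*Proof.* The function $\psi$ is bounded, and $|d\psi|\le\kappa\psi$ almost everywhere for some constant $\kappa$. Put $u=P_\tau f$ and take $z=\psi^2u$ in (2). This gives
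$$\frac{d}{d\tau}\|\psi u\|^2=-2\|\psi\,du\|^2-4\langle\psi\,du,\,u\,d\psi\rangle\le-\|\psi\,du\|^2+4\kappa^2\|\psi u\|^2 .$$
Multiplying by $e^{-4\kappa^2\tau}$ and integrating proves the claim with $C=e^{4\kappa^2t}$. ∎

**Lemma 5.** *Let $t>0$. For all $f$ in the domain of $\Delta$,*
$$\|(P_t-Q_t)f\|^2\le C\big(\|wf\|^2+\|w\Delta f\|^2\big).$$

*Proof.* Put $u=P_\tau f$ and $z=P_\tau f-Q_\tau f$. Since $Q_\tau f$ satisfies (2) for the metric $h$,
$$\frac12\frac{d}{d\tau}\|z\|_h^2+\|dz\|_h^2=\langle u',z\rangle_h+\langle du,dz\rangle_h .$$
By (2), the right side would vanish if the inner products were those of $g$. So by (4) it is at most
$$C\|wu'\|\,\|z\|_h+C\|w\,du\|\,\|dz\|_h .$$
Absorbing $\|dz\|_h$ by Young's inequality, we obtain
$$\frac{d}{d\tau}\|z\|_h^2\le\|z\|_h^2+C\big(\|wu'\|^2+\|w\,du\|^2\big).$$
Now $z(0)=0$ and $u'=-P_\tau\Delta f$. Hence
$$\|z(t)\|_h^2\le Ce^t\int_0^t\big(\|wP_\tau\Delta f\|^2+\|w\,dP_\tau f\|^2\big)\,d\tau .$$
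Apply Lemma 4 with $\psi=w$ to $\Delta f$ and to $f$. Its constant is uniform for times in $[0,t]$. ∎

**Lemma 6.** *The operator $wP_{2s}$ is trace class.*

*Proof.* For $k=0,1$, let $T_k$ be the integral operator with kernel
$$T_k(x,y)=w(x)^{(k+1)/2}\,p_s(x,y)\,w(y)^{-k/2}.$$
The kernel of $T_1T_0$ is $w(x)p_{2s}(x,y)$. It therefore suffices to show that $T_0$ and $T_1$ are Hilbert–Schmidt.

Put $\varphi(x)=\big(w(x)p_s(x,x)\big)^{1/2}$, which lies in $L^2$ by hypothesis, and put $\psi=w^{k+1/2}$. Apply (3) to just one of the two factors of $p_s(x,y)^2$:
$$T_k(x,y)^2\le\varphi(x)\,\psi(x)\,p_s(x,y)\,\frac{\varphi(y)}{\psi(y)} .$$
For compact $\Omega\subset M$, the function $f=1_\Omega\,\varphi/\psi$ lies in $L^2$. Lemma 4 gives
$$\int_M\!\int_\Omega T_k(x,y)^2\,d\mu_g(y)\,d\mu_g(x)\le\langle\varphi,\psi P_sf\rangle\le C\|\varphi\|\,\|\psi f\|\le C\|\varphi\|^2 .$$
The constant does not depend on $\Omega$, so we may let $\Omega$ exhaust $M$. ∎

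### Conclusion

Fix $t>2s$ and put $P=P_t$, $Q=Q_t$. Write $\equiv$ for equality modulo trace class operators.

The operators $P_{t-2s}$ and $\Delta P_{t-2s}$ are bounded. By Lemma 6, $wP$ and $w\Delta P$ are therefore trace class. So is
$$S:L^2\to L^2\oplus L^2,\qquad Sf=(wPf,\ w\Delta Pf).$$
Lemma 5, applied to $Pf$, says that $\|(P-Q)Pf\|\le C\|Sf\|$. Thus $Sf\mapsto(P-Q)Pf$ is well defined and extends to a bounded operator $B:L^2\oplus L^2\to L^2$. It follows that $(P-Q)P=BS$ is trace class.

The hypotheses of Theorem 2 are symmetric in $g$ and $h$. Hence
$$P^2\equiv QP,\qquad Q^2\equiv PQ,\qquad wQ\equiv0 .$$
The last relation and (4) give $\rho Q\equiv Q$. Since $Q$ is self-adjoint for $h$, the operator $\rho Q$ is self-adjoint for $g$, and so $Q^*\equiv Q$. Therefore
$$P^2=(P^2)^*\equiv(QP)^*=PQ^*\equiv PQ\equiv Q^2 .$$
That is, $P_{2t}-Q_{2t}$ is trace class for every $t>2s$. This proves Theorem 2. ∎

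## 3. Proofs of Corollary 3 and Theorem 1

We use two classical facts about a single complete metric.

* **Li–Yau** [LY, Corollary 3.1, with $x=y$]. If $\operatorname{Ric}_g$ is bounded below, then for each $s>0$ there is $C$ such that $p_s(x,x)\le C/V_g(x,\sqrt s)$ for all $x$.
* **Günther** [Ch, §III.4]. If the sectional curvature of $g$ is at most $K$ and $r\le\min\{\operatorname{inj}_g(x),\pi/(2\sqrt K)\}$, then $V_g(x,r)\ge c_nr^n$, where $c_n>0$ depends only on $n$.

**Proof of Corollary 3.** Since $\beta(r)\to0$ and $g$ is complete, $|g-h|_g\le\frac12$ outside a compact set. So $g$ and $h$ are quasi-isometric.

With $c=C_\beta\beta(1)$, we have $c\beta(k)\le\beta(k+1)\le\beta(k)$ for all integers $k\ge1$. Let $\ell$ be the piecewise linear function on $[1,\infty)$ that interpolates $\log\beta$ at the integers. Then $\ell$ is Lipschitz and $|\ell-\log\beta|\le|\log c|$. Put
$$w=\exp\ell\big(1+d_g(\cdot,o)\big).$$
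This function is bounded, it is comparable to $\beta$, and $\log w$ is Lipschitz.

Quasi-isometry gives $V_h(x,r)\ge\Lambda^{-n}V_g(x,r/\Lambda)$. So the Li–Yau bound for the two metrics yields
$$p_s(x,x)+q_s(x,x)\le \frac{C}{V_g(x,\sqrt s/\Lambda)} .$$
By (1), Theorem 2 applies for every $s>0$. ∎

**Proof of Theorem 1.** Since $a+b=2$,
$$\beta\,\tilde\imath^{-n}=\beta^{b/3}\cdot\big(\beta^{a/3}\,\tilde\imath^{-n(n+2)/2}\big)\cdot\big(\beta^{1/3}\,\tilde\imath^{\,n^2/2}\big).$$
The first factor is integrable and the other two are bounded. Thus $\beta\,\tilde\imath^{-n}\in L^1(M)$.

As $\tilde\imath$ is bounded, Günther's inequality gives, for each $r>0$,
$$V_g(x,r)\ge c_n\min\{r,\tilde\imath(x)\}^n\ge c(r)\,\tilde\imath(x)^n$$
with $c(r)>0$. So (1) holds, and Corollary 3 applies. ∎

The same proof works if $\tilde\imath$ is defined with $\operatorname{inj}_h$, because condition (1) is invariant under quasi-isometry.

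**Example.** Suppose that, outside a compact set, $g$ consists of finitely many cylinders $dr^2+g_Y$ or cusps $dr^2+e^{-2r}g_Y$. Here $Y$ is compact, and flat in the cusp case. The volume of a ball of fixed radius about $x$ is comparable to the area of the cross-section through $x$. So (1) reduces to $\int_1^\infty\beta(r)\,dr<\infty$, and $\beta(r)=r^{-1-\varepsilon}$ is admissible in Corollary 3. The corresponding examples for Theorem 1 in [MS, §7] use $r^{-3/2-\varepsilon}$ for cylinders and exponential decay for cusps.

## Appendix. The diagonal bound without Li–Yau

We have seen that $\beta\,\tilde\imath^{-n}\in L^1$. To deduce Theorem 1 from Theorem 2 with the weight $w$ above, it is therefore enough to know that
$$p_s(x,x)+q_s(x,x)\le C_s\,\tilde\imath(x)^{-n}.$$
This follows from (a), applied to both metrics, together with (b). Both arguments use standard comparison geometry, and (b) is a version of [MS, Proposition 2.1].

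**(a)** *If $0<r<\min\{\operatorname{inj}_g(x),\pi/(2\sqrt K)\}$, then $p_{2s}(x,x)\le C_n\,e^{r^2/(2s)}\,r^{-n}$.*

For $f\in L^2$ and $y\in\mathbb R$, put $U(\cdot,y)=e^{y\sqrt\Delta-s\Delta}f$. The spectral theorem gives $\|U(\cdot,y)\|\le e^{y^2/(4s)}\|f\|$ and $\partial_y^2U=\Delta U$. Thus $U$ is harmonic on $M\times\mathbb R$, and $U^2$ is subharmonic.

For $\tau<r$, let $I(\tau)$ be the integral of $U^2$ over the geodesic sphere of radius $\tau$ about $(x,0)$. By Hessian comparison, the trace of the second fundamental form of this sphere is at least $n\sqrt K\cot(\sqrt K\tau)$. The outward flux of $\nabla(U^2)$ is nonnegative, so
$$I'(\tau)\ge n\sqrt K\cot(\sqrt K\tau)\,I(\tau).$$
Hence $I(\tau)/\sin^n(\sqrt K\tau)$ is non-decreasing. Comparing with its limit at $0$ gives $I(\tau)\ge c_n\tau^nU(x,0)^2$. Integrating over $0<\tau<r$, we get
$$r^{n+1}\,(P_sf)(x)^2\le C_n\int_{-r}^r\|U(\cdot,y)\|^2\,dy\le 2C_n\,r\,e^{r^2/(2s)}\|f\|^2 .$$
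Now take $f=p_s(x,\cdot)$, for which $(P_sf)(x)=\|f\|^2=p_{2s}(x,x)$. ∎

**(b)** *We have $\operatorname{inj}_h(x)\ge r$, where $r=\tilde\imath(x)/\Lambda^2$.*

By Rauch's theorem, $E=\exp_x^h$ is a local diffeomorphism on $D=\{v:|v|_h<\pi/\sqrt K\}$. By the Gauss lemma, every path from $x$ of $h$-length less than $\pi/\sqrt K$ has a unique lift to $D$ starting at $0$.

The radial $g$-geodesics of $W=B_g(x,\Lambda r)$ depend continuously on their endpoints and have $h$-length less than $\tilde\imath(x)$. The endpoints of their lifts define a continuous map $\sigma:W\to D$ with $E\circ\sigma=\mathrm{id}$ and $\sigma(x)=0$.

If $|v|_h<r$, the path $E(\tau v)$, $0\le\tau\le1$, stays in $W$. Both $\tau v$ and $\sigma(E(\tau v))$ are lifts of it starting at $0$, so $\sigma(E(v))=v$. Thus $E$ is injective on $\{|v|_h<r\}$. ∎
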